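# Exact rates of state space collapse for earliest-deadline-first queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** In heavy traffic, the lead-time profile of the work in an earliest-deadline-first queue is close to a deterministic function of the total workload. Kruk, Lehoczky and Shreve showed that, at a fixed time and for bounded lead times, the error is of order $n^{-1/4}$ and asymptotically Gaussian. We determine the error for every lead-time distribution $G$ with finite mean, both at a fixed time and uniformly over a time interval. At a fixed time, the Gaussian limit survives if and only if $1-G(y)=o(y^{-3/2})$. A correction involving the age of the busy period restores it in all cases. For the maximal error over an interval we obtain an asymptotic equivalent, constant included, under a nearly necessary moment condition. Its order is $n^{-1/4}\sqrt{\log n}$ if and only if the mean residual lead time is bounded, and it is polynomially larger for every power tail.

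## 1. Introduction

### 1.1. Background

A server using the earliest-deadline-first (EDF) rule works on the customer with the smallest *lead time*, that is, the least time left before the deadline. The state of the queue is a measure, which records how the unfinished work is distributed over lead times. In heavy traffic this measure is almost determined by its total mass. This phenomenon is called *state space collapse*. We study how accurate it is.

### 1.2. Previous analytic results

Let $G$ be the distribution function of the scaled initial lead times, and put $\bar G=1-G$ and $H(y)=\int_y^\infty\bar G$. For bounded lead times, Doytchinov, Lehoczky and Shreve [5] justified the approximation

$$\widehat{\mathcal W}(t)(y,\infty)\approx \widehat W(t)\wedge H(y)\tag{1.1}$$

at the level of processes in $t$. Here $\widehat{\mathcal W}$ is the scaled workload measure of the $n$th system and $\widehat W$ is its total mass. Kruk [9] extended the first-order theory to unbounded lead times.

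The closest work is that of Kruk, Lehoczky and Shreve [11], which followed their treatment of the first-in-first-out case [10]. For fixed $t$ and bounded lead times, they proved that $n^{1/4}$ times the error in (1.1) converges to a Gaussian process cut off at a random point [11, Theorem 3.4]. They proved a similar limit for an approximation based on the frontier [11, Theorem 3.3]. We know of no second-order result for unbounded lead times, and of no rate that is uniform in time.

### 1.3. The error for general lead times

We solve both problems for every $G$ for which $H$ is finite. The following orders are special cases.

| Lead times | Error at a fixed time | Maximal error on $[0,T]$ |
|---|---|---|
| bounded or exponential | $n^{-1/4}$ | $n^{-1/4}(\log n)^{1/2}$ |
| $\bar G(y)=e^{-y^p}$, $0<p<1$ | $n^{-1/4}$ | $n^{-1/4}(\log n)^{1/(2p)}$ |
| $\bar G(y)\sim cy^{-1-\nu}$, $\nu>0$ | $n^{-\min(1/4,\nu/2)}$ | $(n^{-1/2}\log n)^{\nu/(2\nu+1)}$ |

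There are two sources of error. One is the fluctuation of the input, which is the source found in [11]. The other is that customers with distant deadlines are cleared whenever the queue empties, and the tail of the profile takes time to rebuild. The second error is largest when the workload rises unusually fast from a low level.

Several ideas come from earlier work. Our pathwise formula rearranges the Skorokhod map description of EDF due to Atar, Biswas, Kaspi and Ramanan [2]. The splitting of the input in Section 5.1 is that of [11], and is familiar from infinite-server queues [8]. A rate $n^{-1/4}\sqrt{\log n}$ with a random constant is characteristic of Bahadur–Kiefer processes [3]. Our moment condition resembles Lai's condition for delayed sums [12]. Lemma 6.3 is a variant of Lévy's modulus of continuity, related to results on fast points in prescribed sets [7].

Section 2 gives the model and Section 3 the results. Sections 4–7 contain the proofs, and Section 8 gives examples.

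## 2. The model, assumptions and notation

### 2.1. The basic model

We use the model of [11], without its bound on the lead times. The index $n$ is usually suppressed, and we write

$$r=\sqrt n,\qquad \delta_n=n^{-1/4}\sqrt{\log n},\qquad\text{so that } r\delta_n^2=\log n .$$

The $n$th system is driven by three independent i.i.d. sequences:

- interarrival times $u_j>0$, with mean $1/\lambda_n$ and variance $\alpha_n^2$;
- service times $v_j>0$, with mean $1/\mu_n$ and variance $\beta_n^2$;
- initial lead times $L_j=r\ell_j$, where $\ell_j$ has distribution function $G$.

Customer $j$ arrives at $S_j=u_1+\dots+u_j$ and has deadline $S_j+L_j$. The system starts empty, service is preemptive-resume EDF, and late customers are served to completion.

Let $A(x)$ count the arrivals in $[0,x]$. The netput is $N(x)=\sum_{j\le A(x)}v_j-x$, the idleness is $I(x)=-\inf_{[0,x]}N$, and the workload is $W=N+I$. A hat denotes heavy traffic scaling, as in $\widehat W(t)=W(nt)/r$. Left limits at time $0$ are $0$.

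### 2.2. Heavy traffic assumptions

Throughout we assume

$$\lambda_n,\mu_n\to\lambda>0,\quad \alpha_n\to\alpha,\quad\beta_n\to\beta,\quad r(1-\lambda_n/\mu_n)\to\gamma\in\mathbb R,\quad \sigma^2:=\lambda(\alpha^2+\beta^2)>0,\tag{2.1}$$

$$\mathbb E[(u_1+v_1)^2;\ u_1+v_1>cn^{1/4}]\to0\quad\text{for every }c>0,\tag{2.2}$$

$$\int_0^\infty\bar G(y)\,dy<\infty.\tag{2.3}$$

Condition (2.2) is the modified Lindeberg condition of [11]. It is standard [15] that $(\widehat N,\widehat I,\widehat W)\Rightarrow(N^*,I^*,W^*)$. Here $N^*$ is a Brownian motion with drift $-\gamma$ and variance $\sigma^2$, and $W^*=N^*+I^*$ is its reflection.

For the sharp uniform results we also assume

$$\sup_n\mathbb P(u_1+v_1>x)=o(x^{-4}\log^2x),\qquad x\to\infty .\tag{2.4}$$

Bounded fourth moments suffice for (2.4).

### 2.3. Measure-valued processes and frontiers

Let $r\widehat{\mathcal W}(t)(B)$ be the work present at time $nt$ whose lead time lies in $rB$. The *frontier* $r\widehat F(t)$ is the largest lead time, at time $nt$, of any customer who has been in service by then, whether departed or not. The scaled *age of the busy period* is

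$$\Theta(t)=t-\sup\{s\le t:\widehat W(s-)=0\}.$$

For fixed $t>0$, the process $N^*$ has a unique minimizer $t-\Theta^*(t)$ on $[0,t]$, and $0<\Theta^*(t)<t$ almost surely. Hence $\Theta(t)\Rightarrow\Theta^*(t)$, jointly with $\widehat N$.

Let $y^*=\sup\{y:\bar G(y)>0\}\le\infty$. The convex function $H$ decreases strictly from $\infty$ to $0$ on $(-\infty,y^*)$. Set $H^{-1}(0)=y^*$ and

$$\widetilde F(t)=H^{-1}(\widehat W(t)),\qquad F^*(t)=H^{-1}(W^*(t)).$$

For $w>0$ and $a\ge0$ define

$$g(w)=\bar G(H^{-1}(w)),\qquad K(w,a)=w-H(H^{-1}(w)+a)=\int_0^a\bar G(H^{-1}(w)+x)\,dx,$$

and put $K(0,a)=0$. The function $g$ is positive and nondecreasing. The function $K$ is nondecreasing and 1-Lipschitz in each argument, and concave in $a$. Moreover,

$$\min\{a\,g(w/2),\,w/2\}\le K(w,a)\le a\,g(w).\tag{2.5}$$

The errors to be studied are

$$\mathcal E(t,y)=\widehat{\mathcal W}(t)(y,\infty)-\widehat W(t)\wedge H(y),\qquad \Delta_n=\sup_{0\le t\le T}\ \sup_{y\in\mathbb R}|\mathcal E(t,y)|,$$

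where $T>0$ is fixed. The letter $C$ denotes constants independent of $n$, and "w.h.p." means with probability tending to one.

## 3. Main results

Let $J$ be a centered Gaussian process, independent of $W^*$, with covariance

$$\mathbb E J(y)J(y')=\lambda\int_0^\infty\Big[(\beta^2+\lambda^{-2})\bar G((y\vee y')+x)+(\alpha^2-\lambda^{-2})\bar G(y+x)\bar G(y'+x)\Big]dx.\tag{3.1}$$

For bounded lead times this is the process $J^*$ of [11]. Its variance is

$$\tau(y)^2=\int_y^\infty q(\bar G(x))\,dx,\qquad q(p)=\lambda[\beta^2p+\lambda^{-2}p(1-p)+\alpha^2p^2].$$

The function $\tau$ is continuous and nonincreasing, positive on $(-\infty,y^*)$, and zero at $y^*$. Since $\mathbb E(J(y)-J(y'))^2\le C|H(y)-H(y')|$, we may take $J$ continuous, with $J(\infty)=0$.

**Theorem 3.1.** *Fix $t>0$. Jointly with $(\widehat W(t),\Theta(t))\Rightarrow(W^*(t),\Theta^*(t))$,*

$$n^{1/4}\Big[\widehat{\mathcal W}(t)(y,\infty)-\widehat W(t)\wedge\{H(y)-H(y+\sqrt n\,\Theta(t))\}\Big]\Rightarrow J(y)\mathbb I_{\{F^*(t)\le y\}}\tag{3.2}$$

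*in the $M_1$ topology on compact $y$-intervals. The supremum over $y\in\mathbb R$ of the absolute value of the left side converges in law to $\sup_{y\ge F^*(t)}|J(y)|$.*

Parts (b) and (c) below give the exact range of validity of Theorems 3.4 and 3.3 of [11], respectively.

**Theorem 3.2.** *Fix $t>0$.*

(a) $\sup_y|\mathcal E(t,y)|=H(\sqrt n\,\Theta(t))+O_P(n^{-1/4})$.

(b) *The convergence $n^{1/4}\mathcal E(t,y)\Rightarrow J(y)\mathbb I_{\{F^*(t)\le y\}}$ holds, in the topology of* (3.2), *if and only if $y^{3/2}\bar G(y)\to0$ as $y\to\infty$.*

(c) *The convergence $n^{1/4}[\widehat{\mathcal W}(t)(y,\infty)-H(y\vee\widehat F(t))]\Rightarrow J(y\vee F^*(t))$ holds, in the uniform topology, if and only if $y^2\bar G(y)\to0$ as $y\to\infty$.*

For the uniform result, put $h(z,w)=z^2/(2\sigma^2\log(w/z^2))$ and $h(0,w)=0$. This will turn out to be the shortest time in which $W^*$ rises by $z$ to a level at most $w$. Define

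$$b_n=\max_{0\le z\le w\le1/2}\big\{z-K(w,\sqrt n\,h(z,w))\big\},\tag{3.3}$$

$$\Lambda(t)=\tau(\widetilde F(t))\,\delta_n+H(\widetilde F(t)+\sqrt n\,\Theta(t)),\qquad \Lambda_n=\sup_{t\le T}\Lambda(t),\qquad \tau_n=\tau\Big(H^{-1}\big(\sup_{t\le T}\widehat W(t)\big)\Big).$$

The numbers $b_n$ are deterministic and depend only on $n$, $G$ and $\sigma$.

**Theorem 3.3.** *Assume* (2.4). *Then*

$$\frac{\Delta_n}{\max\{\Lambda_n,\,b_n\}}\to1\quad\text{in probability}.$$

*If $H(\sqrt n)=o(\delta_n)$ or $\delta_n=o(b_n)$, then $\Lambda_n$ may be replaced by $\tau_n\delta_n$.*

The order of $b_n$ is that of

$$\omega_n=\sup\{w\in(0,1/2]:\ w\,g(w)\le n^{-1/2}\log(1/w)\}.$$

Write $m(y)=H(y)/\bar G(y)=\mathbb E[\ell_1-y\mid\ell_1>y]$ for the mean residual lead time.

**Corollary 3.4.** *Assume* (2.4).

(a) *The ratio $\Delta_n/(\delta_n+\omega_n)$ and its reciprocal are tight.*

(b) *$\Delta_n=O_P(\delta_n)$ if and only if $\limsup_{y\uparrow y^*}m(y)<\infty$.*

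(c) *If $m(y)\to m\in[0,\infty)$ as $y\uparrow y^*$, then*

$$\frac{n^{1/4}}{\sqrt{\log n}}\,\Delta_n\Rightarrow\max\Big\{\tau\Big(H^{-1}\big(\max_{t\le T}W^*(t)\big)\Big),\ \sigma\sqrt{\frac m{4e}}\Big\}.$$

*Bounded lead times are covered, with $m=0$.*

(d) *If $H(y)\sim cy^{-\nu}$ with $c,\nu>0$, then, in probability,*

$$\Delta_n\sim c\Big(\frac{2\nu}{2\nu+1}\Big)^{\nu}\Big(\frac{\sigma^2\log n}{2(2\nu+1)c^2\sqrt n}\Big)^{\nu/(2\nu+1)}.$$

Condition (2.4) is nearly necessary. Each arrival creates an atom in $\widehat{\mathcal W}$, while the right side of (1.1) is continuous in $y$. Therefore

$$\Delta_n\ge\max_{j\le A(nT)}v_j/(2r).\tag{3.4}$$

So if the service law is fixed and $x^4\mathbb P(v_1>x)/\log^2x$ is unbounded as $x\to\infty$, then $\Delta_n/\delta_n$ is not tight. For heavier power tails we obtain the order of $\Delta_n$, though not always the constant.

**Proposition 3.5.** *Let $2<p<4$ and $\sup_n\mathbb P(u_1+v_1>x)=O(x^{-p})$. Then*

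$$\Delta_n=(1+o_P(1))b_n+O_P(n^{1/p-1/2}).$$

*If also $\inf_n\mathbb P(v_1>x)\ge cx^{-p}$ for some $c>0$ and all large $x$, then $\Delta_n/(\omega_n+n^{1/p-1/2})$ and its reciprocal are tight.*

## 4. A pathwise formula

For $0\le s\le t$ put

$$V(s,t,y)=\frac1r\sum_jv_j\mathbb I_{\{ns\le S_j\le nt,\ S_j+L_j>nt+ry\}},$$

$$X(s,t,y)=V(s,t,y)-H(y)+H(y+r(t-s)).$$

**Lemma 4.1.** $\displaystyle\widehat{\mathcal W}(t)(y,\infty)=\min_{0\le s\le t}\{\widehat W(s-)+V(s,t,y)\}.$

*Proof.* Call a customer urgent if its deadline is at most $nt+ry$. Nonurgent work present at $nt$ was either present just before $ns$ or arrived in $[ns,nt]$. This gives "$\le$". Now let $ns$ be the last time in $[0,nt]$ at which the urgent workload has left limit zero. From then until $nt$, only urgent customers are served. So equality holds for this $s$. $\square$

For $y\ge\widetilde F(t)$, the lemma reads

$$-\mathcal E(t,y)=\max_{s\le t}\{H(y+r(t-s))-\widehat W(s-)-X(s,t,y)\}.\tag{4.1}$$

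Taking $s=0$ gives $\mathcal E(t,y)\le X(0,t,y)$. For $y\le\widetilde F(t)$, monotonicity gives $\mathcal E(t,\widetilde F(t))\le\mathcal E(t,y)\le0$. Define

$$D(s,t)=H(\widetilde F(t)+r(t-s))-\widehat W(s-)=\widehat W(t)-\widehat W(s-)-K(\widehat W(t),r(t-s))$$

and $D(t)=\sup_{s\le t}D(s,t)\ge0$. The preceding observations yield

$$\Big|\sup_y|\mathcal E(t,y)|-D(t)\Big|\le\sup_{s\le t,\ y\ge\widetilde F(t)}|X(s,t,y)|.\tag{4.2}$$

We shall also use the elementary bound

$$\widehat W(t)-\widehat W(s-)\le\sup_{s\le s'\le t}\big(\widehat N(t)-\widehat N(s'-)\big)^+.\tag{4.3}$$

## 5. Approximation for the workload arrival measure

### 5.1. Asymptotic analysis at a fixed time

Fix $t>0$ and $y_0\in\mathbb R$. For $0\le a\le rt$ put $J_n(a,y)=\sqrt r\,X(t-a/r,t,y)$, and let $J_n(y)=J_n(rt,y)$.

**Proposition 5.1.**

(a) *For each $M>0$, $\ \limsup_n\mathbb E\sup_{a\le M,\,y\in\mathbb R}|J_n(a,y)|\le C\sqrt M$.*

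(b) $\lim_{M\to\infty}\limsup_n\mathbb E\sup_{M\le a\le rt,\,y\ge y_0}|J_n(a,y)-J_n(M,y)|=0$.

(c) *$(\widehat N,J_n)\Rightarrow(N^*,J)$, in the uniform topologies on $[0,t]$ and $[y_0,\infty)$.*

*Proof.* We first show that, uniformly in $x\ge0$,

$$\mathbb E\sup_{0\le l'\le l}|A(x+l')-A(x)-\lambda_nl'|\le C\sqrt{l+1}.\tag{5.1}$$

Let $O(x)=S_{A(x)+1}-x$. Lorden's inequality [13] gives $\mathbb EO(x)\le\lambda_n\mathbb Eu_1^2$. By Wald's identity, $\mathbb E[A(x+l)-A(x)]\le\lambda_nl+C$. Also,

$$A(x+l')-A(x)-\lambda_nl'=\lambda_n[O(x+l')-O(x)]-\sum_{j=A(x)+2}^{A(x+l')+1}(\lambda_nu_j-1).$$

Doob's inequality bounds the sum. The supremum of $O(x+l')$ is at most $O(x)+(\sum u_j^2)^{1/2}$, where $j$ runs from $A(x)+2$ to $A(x+l)+1$. Wald's identity now gives (5.1).

Let $a_j=(nt-S_j)/r$ and $\zeta(a)=(\mu_nr)^{-1}\#\{j:0\le a_j\le a\}-a$, with $\zeta(0-)=0$. Then $J_n=J_n'+J_n''$, where

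$$J_n'(a,y)=r^{-1/2}\sum_{0\le a_j\le a}\big[v_j\mathbb I_{\{\ell_j-a_j>y\}}-\mu_n^{-1}\bar G(y+a_j)\big],\qquad J_n''(a,y)=\sqrt r\int_{[0,a]}\bar G(y+x)\,d\zeta(x).$$

*Bounds on $J_n''$.* Since $\bar G$ is monotone, Abel's inequality and (5.1) prove (a) for $J_n''$. They also show that the block $(i,i+1]$ contributes at most $C\bar G(y_0+i)$ to the expected supremum over $a$ and $y\ge y_0$. Summing over $i\ge M$ proves (b) for $J_n''$.

*Bounds on $J_n'$.* Condition on the arrival times and symmetrize with independent signs. Given everything except the signs, we have sums over quadrants in the coordinates $(a_j,\ell_j-a_j)$. By the two-parameter Doob inequality [16], the mean square of their supremum is at most 16 times the total sum of squared coefficients. Thus the indices with $a_j$ in a given interval contribute at most

$$C\Big(r^{-1}\,\mathbb E\sum_j\bar G(y_0+a_j)\Big)^{1/2}$$

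to the expected supremum, the sum being over those indices. For (a), replace $\bar G$ by $1$. The bound on $\mathbb E[A(x+l)-A(x)]$ and (2.3) give (a) and (b).

*Convergence.* Let $J_M$ have covariance (3.1) with the integral restricted to $[0,M]$. Adding an independent copy of $J(\cdot+M)$ to $J_M$ gives a copy of $J$, so $J_M\Rightarrow J$. By (b), it suffices to prove $(\widehat N,J_n(M,\cdot))\Rightarrow(N^*,J_M)$, with independent limits.

Restart the arrival process at the first arrival at or after $nt-Mr$. The delay is $O_P(1)$. By (2.2) and the renewal functional central limit theorem, $\sqrt r\,\zeta$ converges on $[0,M]$ to a Brownian motion with variance $\lambda\alpha^2$. It is asymptotically independent of the history before $nt-Mr$. This history determines $\widehat N$ on $[0,t]$ up to $o_P(1)$. Now $J_n''(M,\cdot)$ is a bounded linear function of $\sqrt r\,\zeta$, so it converges to a Gaussian process with covariance

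$$\lambda\alpha^2\int_0^M\bar G(y+x)\bar G(y'+x)\,dx.$$

Next condition on that history and on all arrival times. The measure $r^{-1}\sum\delta_{a_j}$ on $[0,M]$ converges in probability to $\lambda\,dx$, uniformly over intervals. Lindeberg's theorem and (2.2) give convergence of the finite-dimensional distributions of $J_n'(M,\cdot)$. The limit is Gaussian, does not depend on the conditioning, and supplies the remaining terms of the covariance.

For tightness, partition $[y_0,\infty)$ at points $y_i$ such that $H$ drops by at most $\varepsilon$ on each piece. Put

$$Q_i=r^{-1}\sum_{0\le a_j\le M}v_j^2\,\mathbb I_{\{y_{i-1}<\ell_j-a_j\le y_i\}}.$$

Symmetrization and Doob's $L^4$ inequality bound the expected largest oscillation of $J_n'(M,\cdot)$ on a piece by $C\,\mathbb E(\sum_iQ_i^2)^{1/4}$. By (2.2), $Q_i$ converges in probability to a constant at most $C(H(y_{i-1})-H(y_i))$. Also $\mathbb E\sum_iQ_i$ is bounded, which gives uniform integrability. The upper limit of the bound is therefore at most $C(\varepsilon H(y_0))^{1/4}$. $\square$

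### 5.2. Asymptotic analysis uniformly in time

Assume (2.4). Choose $x_n\ge n^{1/4}$ with $x_n=o(r\delta_n)$ and $n\mathbb P(u_1+v_1>x_n)\to0$. Replacing $u_j,v_j$ by $u_j\wedge x_n,v_j\wedge x_n$ leaves the system unchanged on $[0,n(T+1)]$ w.h.p. It alters the means by $o(1/r)$ and the variances by $o(1)$. So whenever (2.4) is in force we assume

$$u_j,v_j\le x_n .$$

Third moments are bounded. For $\theta=c\delta_n$ with $c$ fixed, we have $e^{|\theta|x_n}=n^{o(1)}$, and hence $\theta e^{|\theta|x_n}\to0$.

**Lemma 5.2.** *There are $\varepsilon_n\to0$ and events $\Omega_n$, with $\mathbb P(\Omega_n^c)=O(n^{-k})$ for every $k$, on which*

$$|A(x')-A(x)-\lambda(x'-x)|+|N(x')-N(x-)|\le\varepsilon_n(x'-x+r\delta_n)\tag{5.2}$$

*for all $0\le x\le x'\le n(T+1)$.*

*Proof.* Fix $c,\varepsilon>0$. Taylor's formula gives $\mathbb E\exp\{\pm\theta(u_1-1/\lambda_n)-\theta\varepsilon\}\le1$ for large $n$. So a centered sum of $k$ consecutive $u_j$ exceeds $\varepsilon(k+r\delta_n)$ in absolute value with probability at most $2n^{-c\varepsilon}$. The same holds for the $v_j$. There are $O(n^2)$ relevant sums, and $c$ is arbitrary. Let $\varepsilon$ tend to zero slowly, and use $u_j,v_j\le x_n$ to pass from indices to times. $\square$

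**Proposition 5.3.** *Fix $\varepsilon>0$. Each of the following holds w.h.p.*

(a) *For fixed $y_0<y^*$, we have $|X(s,t,y)|\le(\tau(y_0)+\varepsilon)\delta_n$ for all $s\le t\le T$ and $y\ge y_0$.*

(b) *For fixed $y<y^*$, $\kappa>0$ and $0\le t_1<t_2\le T$, there is $t\in[t_1,t_2]$ such that $X(s,t,y)\le-(\tau(y)-\varepsilon)\delta_n$ for all $s\le t-\kappa$.*

*Proof.* For a time interval $I\subset[0,nT+1]$ and a deadline interval $B=(d,d']$, put $p_B(x)=\mathbb P(x+L_1\in B)$ and

$$Y(I,B)=\sum_{S_j\in I}v_j\mathbb I_{\{S_j+L_j\in B\}}-\int_Ip_B,\qquad \pi(I,B)=\frac1r\int_Ip_B,\qquad\Gamma(I,B)=\frac1r\int_Iq(p_B).$$

Then $rX(s,t,y)=Y([ns,nt],(nt+ry,\infty))$ and $\Gamma\le C\pi$. We call $\pi(I,B)$ the mass of the rectangle $I\times B$. It is at most $\min(|I|,|B|)/r$.

*Step 1: an exponential martingale.* Let $p_j=p_B(S_j)\mathbb I_{\{S_j\in I\}}$ and

$$\xi_j=v_j\mathbb I_{\{S_j\in I,\ S_j+L_j\in B\}}-u_{j+1}p_j.$$

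The function $p_B$ is bounded by 1 and has total variation at most 2. Comparing its integral with the Riemann sum gives $|Y(I,B)-\sum_j\xi_j|\le4x_n$.

Condition on $u_1,\dots,u_j$ and $(v_i,\ell_i)_{i<j}$. Then $\xi_j$ has mean $O(p_j/r)$, second moment $q(p_j)/\lambda+o(1)p_j$, and third absolute moment $O(p_j)$. Its conditional log-moment generating function at $\theta=c\delta_n$ is thus

$$\psi_j=\frac{\theta^2}{2\lambda}\big(q(p_j)+o(1)p_j\big).$$

On $\Omega_n$, each block of length $r\delta_n$ contains $(\lambda+o(1))r\delta_n$ arrivals. Since $p_B$ has bounded variation, it follows that

$$\sum_j\psi_j=\tfrac12c^2(\Gamma(I,B)+o(1))\log n\quad\text{on }\Omega_n,\tag{5.3}$$

uniformly over rectangles of bounded mass. The partial products of $e^{\theta\xi_j-\psi_j}$ form a martingale. Hence, for fixed $c,x>0$ and with the same uniformity,

$$\mathbb P\big(|Y(I,B)|>xr\delta_n,\ \Omega_n\big)\le n^{-cx+c^2\Gamma(I,B)/2+o(1)}.\tag{5.4}$$

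*Step 2: small rectangles.* We claim that there is $\eta>0$ such that, w.h.p.,

$$|Y(I,B)|\le\varepsilon r\delta_n\quad\text{whenever }I\subset[0,nT]\text{ and }\pi(I,B)\le\eta.\tag{5.5}$$

Use the integers as a grid in time. Divide the deadline axis into $O(n)$ cells of equal mass, at most $1/r$, under the nonatomic measure $\pi([0,nT+1],\cdot)$. Every rectangle lies between two grid rectangles whose masses differ by $O(1/r)$. By monotonicity, its value of $Y$ lies between theirs, up to $O(1)$. There are $O(n^4)$ grid rectangles. Apply (5.4) with $x=\varepsilon/2$, $c=12/\varepsilon$ and $\eta$ small to obtain (5.5).

*Step 3: proof of* (a). Choose $M>0$ with $H(M)\le\eta$ and $H(y_0+M)\le\eta$. If $y\ge M$, then (5.5) applies directly. Otherwise modify the rectangle $[ns,nt]\times(nt+ry,\infty)$ as follows. Discard the times before $nt-Mr$, and round the three finite endpoints inward to multiples of $\eta r$. This removes at most four rectangles of mass at most $\eta$.

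What remains is one of $O(r)$ rectangles, each with $\Gamma\le\tau(y_0)^2$. Take $x=\tau(y_0)+\varepsilon$ and $c=x/\tau(y_0)^2$ in (5.4). The bound is $o(1/r)$, so (a) holds with $5\varepsilon$ in place of $\varepsilon$.

*Step 4: proof of* (b). Let $\tau_M^2=\int_0^Mq(\bar G(y+x))\,dx$. Choose $M$ so that $H(y+M)\le\eta$ and $\tau_M>\tau(y)-\varepsilon$. By (5.5), it suffices to show, for each $0<x<\tau_M$, that w.h.p. $X(t-M/r,t,y)\le-(x-o(1))\delta_n$ for some $t\in[t_1,t_2]$.

Let $k=\lceil2\lambda Mr\rceil$. For each positive multiple $i$ of $k$, form the $\xi_j$ with $I_i=[S_i,S_i+Mr]$ and $B_i=(S_i+Mr+ry,\infty)$. Put $\Sigma_i=\sum_{j=i}^{i+k-1}\xi_j$. The variables $\Sigma_i$ are i.i.d. On $\Omega_n$ they equal $Y(I_i,B_i)+O(x_n)$, as long as $I_i\subset[0,nT]$.

Let $\Psi$ be the sum of the $\psi_j$ corresponding to $\Sigma_k$. Then $\mathbb Ee^{\theta\Sigma_k-\Psi}=1$ and $|\Psi|\le C\log n$. Applying this also at $2\theta$ shows that $\mathbb Ee^{2\theta\Sigma_k}\le n^C$. By the Cauchy–Schwarz inequality, $\Omega_n^c$ makes a negligible contribution. Thus (5.3) gives

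$$\mathbb Ee^{c\delta_n\Sigma_k}=n^{c^2\tau_M^2/2+o(1)}\quad\text{for every real }c.$$

The Gärtner–Ellis theorem [4, Theorem 2.3.6] yields

$$\mathbb P(\Sigma_k<-xr\delta_n)\ge n^{-x^2/(2\tau_M^2)-o(1)}\gg1/r.$$

Consider the multiples $i$ with $i/(\lambda n)$ in the middle third of $[t_1,t_2]$. Their number is of order $r$, so w.h.p. one of them has $\Sigma_i<-xr\delta_n$. Take $t=(S_i+Mr)/n$, which lies in $[t_1,t_2]$ on $\Omega_n$. $\square$

## 6. The queue near the empty state

### 6.1. The start of a busy period

This subsection does not use (2.4).

**Lemma 6.1.** *Fix $t>0$, write $s_0=t-\Theta(t)$, and let $0\le\varepsilon_n\to0$. Then*

$$\sup_{s_0\le s\le t}\{\varepsilon_n(s-s_0)-\widehat W(s-)\}=o_P(r^{-1/2}).$$

*Proof.* Let $Z_k=\sum_{j<k}(v_j-u_{j+1})$, so that $W(S_k-)=Z_k-\min_{1\le j\le k}Z_j$. Put $k_n=\lceil\lambda_nnt+n^{3/4}\rceil$, and let $k_0$ be the last minimizer of $Z_1,\dots,Z_{k_n}$. Since $S_{k_n}/n\to t$ in probability and $W^*(t)>0$, w.h.p. $S_{k_0}=ns_0$ and $S_{k_n}>nt$.

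For $k_0<k\le k_n$ and $x\in(S_{k-1},S_k]$ we have, uniformly,

$$W(x-)\ge Z_k-Z_{k_0},\qquad x-S_{k_0}\le(k-k_0)/\lambda_n+O_P(r).$$

With $p=\varepsilon_n/(\lambda_nr)$, it therefore suffices to prove

$$\Psi:=\max_{k_0\le k\le k_n}\{p(k-k_0)-(Z_k-Z_{k_0})\}=o_P(\sqrt r).$$

Suppose first that the steps have a continuous law. Then $\Psi$ is the sum of $p\cdot\text{length}-\text{increment}$ over those faces of the convex minorant of $Z$ whose slopes lie in $[0,p)$.

The face lengths are distributed as the cycle lengths of a uniform permutation. Given the lengths, the increments are distributed as independent sums of the corresponding numbers of steps [1]. Thus the expected number of faces of length $k$ with increment in $dx$ is $k^{-1}\mathbb P(Z_{k+1}\in dx)$.

Esseen's inequality [6] states that a sum of $k$ i.i.d. steps lies in a given interval of length $l$ with probability at most $Cl\,[k\,\mathbb E(\tilde\xi^2\wedge l^2)]^{-1/2}$, where $\tilde\xi$ is the symmetrized step. For $l=\sqrt r$, the expectation tends to $2(\alpha^2+\beta^2)>0$ by (2.2). Hence

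$$\mathbb E[\Psi\wedge\sqrt r]\le C\sum_{k<k_n}\frac{pk\wedge\sqrt r}{k}\cdot\frac{\sqrt r+pk}{\sqrt k}\le C\sqrt r\,p\sqrt{k_n}=o(\sqrt r).$$

In general, subtract independent uniform $(0,\eta)$ variables from the steps. The concentration bound remains valid. As $\eta\downarrow0$ with $n$ fixed, the minimizer converges to the last minimizer $k_0$. So the same estimate holds. $\square$

### 6.2. The constants $b_n$

For $c\in[1/2,1]$, let $b_n(c)$ be the maximum in (3.3) with $h$ replaced by $ch$. It is attained, and it is positive because $h(z,w)=o(z)$ as $z\to0$.

**Lemma 6.2.**

(a) *At any maximizer for $b_n(c)$ we have $K(w,crh(z,w))\le z/2$. Hence $b_n(c)\le z\le2b_n(c)$.*

(b) $b_n(c)\le b_n/(2\sqrt c-1)$.

(c) $b_n\asymp\omega_n$, *and* $\omega_n\to0$.

(d) *For each $\kappa>0$, we have $H(\kappa r)\le b_n$ for all large $n$.*

*Proof.* (a) Put $a=crh(z,w)$ and suppose $K(w,a)>z/2$. For small $\theta>0$ let $k=K(w,\theta a)$, $z'=z-k$ and $w'=w-k$. Concavity gives $k\ge\theta K(w,a)$. Also $w'/z'^2\ge w/z^2$. Therefore

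$$a':=crh(z',w')\le a\big(1-\theta K(w,a)/z\big)^2<(1-\theta)a$$

when $\theta$ is small. The function $K(w,\cdot)$ increases strictly until it reaches $w$, and $K(w,a)<z\le w$. Hence

$$z'-K(w',a')=z-K(w,\theta a+a')>z-K(w,a),$$

which contradicts maximality.

(b) Let $(z,w)$ be as in (a). Since $h(\sqrt c\,z,w)\le ch(z,w)$, we get $b_n\ge b_n(c)-(1-\sqrt c)z$. Now use $z\le2b_n(c)$.

(c) Suppose $wg(w)\le\log(1/w)/r$, and take $z=\theta w$ with $\theta=\min(1,\sigma^2)$. By (2.5), $K(w,rh(z,w))\le\theta^2w/(2\sigma^2)\le z/2$. Thus $b_n\ge\theta\omega_n/2$.

Conversely, let $(z,w)$ be a maximizer for $b_n$ and put $a=rh(z,w)$. By (a), $w-K(w,a)\ge z/2$, so $a\,g(z/2)\le K(w,a)\le z/2$. Since $a\ge rz^2/(4\sigma^2\log(1/z))$, we obtain

$$z\,g(z/2)\le2\sigma^2\log(1/z)/r.$$

Hence $\omega_n\ge\min(1,\sigma^{-2})z/2\ge\min(1,\sigma^{-2})b_n/2$. Finally, $\omega_n\to0$ because $g$ is positive and nondecreasing.

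(d) If $H(\kappa r)>0$, take $z=w=H(\kappa r/2)$ in (3.3). For large $n$ we have $h(w,w)\le\kappa/2$, and the value is at least $H(\kappa r)$. $\square$

### 6.3. Fast rises of the workload

**Lemma 6.3.** *Let $R$ be a reflected Brownian motion started at $0$, with variance $\sigma^2$. Fix $T>0$ and $\varepsilon,c\in(0,1)$. The following statements hold uniformly over bounded drifts.*

(a) *With probability tending to one as $z_0\downarrow0$, all $s<t\le T$ with $z=R(t)-R(s)\in(0,z_0]$ and $w=R(t)\le1/2$ satisfy $t-s\ge(1-\varepsilon)h(z,w)$.*

(b) *Let $0<z_n\le w_n\le1/2$ and $z_n\to0$. Then w.h.p. there are $s<t\le T$ with $R(s)\le cw_n$, $R(t)=R(s)+z_n$ and $t-s\le(1+\varepsilon)h(z_n,w_n)$.*

*Proof.* By Girsanov's theorem and the Cauchy–Schwarz inequality, we may take the drift to be zero. Write $R=|B|$ for a Brownian motion $B$, and put $l=\log(w/z^2)$.

(a) Fix a small $\theta>0$. For $z\le1/2$ and $z\le w\le1$, let $E(z,w)$ be the event that some $s<t\le T$ satisfy

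$$|B(s)|\le w,\qquad|B(t)-B(s)|\ge z,\qquad t-s\le(1-\varepsilon/2)h(z,w).$$

Let $\rho_0=0$, and let $\rho_i$ be the successive times at which $B$ has moved by $\theta z$. On $E(z,w)$, the first $\rho_i\ge s$ satisfies $\rho_i\le T$ and $|B(\rho_i)|\le2w$. Moreover, $B$ then moves by at least $(1-2\theta)z$ within time $(1-\varepsilon/2)h(z,w)$. Such a move has conditional probability at most $4\exp\{-(1-2\theta)^2l/(1-\varepsilon/2)\}$.

Each $\rho_i\le T$ with $|B(\rho_i)|\le2w$ begins a sojourn in $[-3w,3w]$ of mean length $(\theta z/\sigma)^2$. The expected time spent there before $T$ is $O(w)$, and the last sojourn extends beyond $T$ by $O(z^2)$ on average. So the expected number of such $i$ is $O(e^l)$. For small $\theta$, this gives $\mathbb P(E(z,w))\le C(z^2/w)^{c'}$ with $c'>0$.

Sum over $z=(1+\theta)^{-i}\le z_0$ and $w=2^jz\le1$, $j\ge0$. The total is $O(z_0^{c'})$. Rounding $z$ down and $w$ up to this grid multiplies $h$ by at least $(1+\theta)^{-2}(1-o(1))$ as $z_0\to0$. This proves (a).

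(b) Put $h_n=(1+\varepsilon)h(z_n,w_n)$, $s_1=0$ and $s_{i+1}=\inf\{s\ge s_i+h_n:R(s)\le cw_n\}$. Call trial $i$ a success if $R$ reaches $R(s_i)+z_n$ by time $s_i+h_n$. Given the past, this has probability at least

$$\mathbb P(B(h_n)\ge z_n)=\exp\{-l(1+o(1))/(1+\varepsilon)\}.$$

The intervals $[s_i,s_i+h_n)$ cover $\{s:R(s)\le cw_n\}$. Brownian local time is continuous in space and positive at zero. So the part of this set in $[0,T/2]$ has length at least $\chi w_n$, for a random $\chi>0$ not depending on $n$. At least $\chi w_n/h_n$ trials therefore start before $T/2$, and w.h.p. this number exceeds $e^l$. Since $l\to\infty$, one of the first $\lfloor e^l\rfloor$ trials succeeds w.h.p. $\square$

**Proposition 6.4.** *Assume* (2.4). *For each $\eta\in(0,1/4]$, both $\sup\{D(t):t\le T,\ \widehat W(t)\le\eta\}$ and $\sup_{t\le T}D(t)$ equal $b_n+o_P(b_n+\delta_n)$.*

*Proof.* We use Sakhanenko's theorem [14]. Independent centered variables $\xi_j$ can be coupled with independent centered normal variables $\xi_j'$ of the same variances so that

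$$\mathbb P\Big(\max_{k\le k'}\Big|\sum_{j\le k}(\xi_j-\xi_j')\Big|>x\Big)\le Cx^{-5}\sum_{j\le k'}\mathbb E|\xi_j|^5.$$

Apply this to $O(n)$ centered steps $v_j-u_{j+1}$. Their fifth moments are $O(x_n\log^2n)$, so the coupling error is $o_P(r\delta_n)$.

Reflection is Lipschitz, and $u_j,v_j\le x_n$. We thus obtain a reflected Brownian motion $R$, with variance $\sigma^2$ and bounded drift, such that

$$\sup_{t\le T}|\widehat W(t\pm)-R(\phi(t))|=o_P(\delta_n),\qquad\phi(t)=\frac{(\alpha_n^2+\beta_n^2)A(nt)}{\sigma^2n}.\tag{6.1}$$

On $\Omega_n$, uniformly in $s\le t\le T$,

$$r(\phi(t)-\phi(s))=(1+o(1))\,r(t-s)+o(\delta_n).\tag{6.2}$$

*Upper bound when $\widehat W(t)\le\eta$.* Fix a small $\varepsilon>0$. Put $w=R(\phi(t))$ and $z=w-R(\phi(s))$. Since $K$ is Lipschitz, we have uniformly

$$D(s,t)\le z-K\big(w,(1-\varepsilon)r(\phi(t)-\phi(s))\big)+o_P(\delta_n).$$

Outside an event of arbitrarily small probability, there are three cases.

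- If $z\le0$, the right side is at most $o_P(\delta_n)$.
- If $0<z\le z_0$, Lemmas 6.3(a) and 6.2(b) bound it by $b_n/(1-2\varepsilon)+o_P(\delta_n)$.
- If $z>z_0$, continuity of $R$ gives $t-s\ge\kappa$ for a fixed $\kappa>0$. Then $D(s,t)\le H(H^{-1}(\eta)+\kappa r)\le b_n$ by Lemma 6.2(d).

*Lower bound.* Let $(z_n,w_n)$ maximize (3.3), so that $z_n\le2b_n\to0$. Apply Lemma 6.3(b) on $[0,T/2]$, with $(1-\varepsilon)z_n$ in place of $z_n$ and $c=\min(\varepsilon,\eta)$. W.h.p., $R$ rises by $(1-\varepsilon)z_n$ within time $(1-\varepsilon)h(z_n,w_n)$. It ends at a level at most $\min(w_n,3\eta/4)$.

Choose $s\le t$ with $\phi(s)$ and $\phi(t)$ within $O(1/n)$ of the two times of this rise. Then w.h.p. $\widehat W(t)\le\eta$. By (6.1), (6.2) and the monotonicity of $K$,

$$D(s,t)\ge(1-\varepsilon)z_n-K(w_n,rh(z_n,w_n))-o_P(\delta_n)\ge(1-2\varepsilon)b_n-o_P(\delta_n).$$

*Upper bound when $\widehat W(t)>\eta$.* Choose $\kappa>0$ so that, with probability close to one, $\widehat W$ oscillates by at most $\eta/2$ on every subinterval of $[0,T]$ of length $2\kappa$. On this event and $\Omega_n$, relations (2.5), (4.3) and (5.2) show that, whenever $\widehat W(t)>\eta$,

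$$\Theta(t)\ge2\kappa,\qquad D(s,t)\le\varepsilon_n\delta_n\quad\text{for }t-s\le\kappa.\tag{6.3}$$

For $t-s>\kappa$ we have $D(s,t)\le H(\widetilde F(t)+\kappa r)$. Since $\inf_{t\le T}\widetilde F(t)$ is tight, this is at most $b_n$ w.h.p., by Lemma 6.2(d). $\square$

## 7. Proofs of the main results

*Proof of Theorem 3.1.* Write $w=\widehat W(t)$ and $\Theta=\Theta(t)$. Put

$$V^\circ(y)=V(t-\Theta,t,y),\qquad H_n(y)=H(y)-H(y+r\Theta),\qquad U(s,y)=\widehat W(s-)+V(s,t,y).$$

Fix $y_0$. Proposition 5.1(b) gives

$$V^\circ(y)=H_n(y)+r^{-1/2}(J_n(y)+o_P(1))\quad\text{uniformly in }y\ge y_0.\tag{7.1}$$

We claim that for each $\varepsilon>0$ there is $\kappa>0$ such that, for large $n$ and with probability at least $1-\varepsilon$,

$$U(s,y)\ge\min\{w-\varepsilon r^{-1/2},V^\circ(y)\}\quad\text{for }t-\kappa\le s\le t,\ y\ge y_0.\tag{7.2}$$

Each of the following three choices excludes an event of arbitrarily small probability.

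1. Choose $\eta>0$ so that $w\ge\eta$.
2. Choose $M>0$ so that $\widehat W(s-)\ge w-\varepsilon r^{-1/2}$ for $t-M/r\le s\le t$. This is possible by (4.3) and Proposition 5.1(a), letting $y\to-\infty$ there.
3. With $c=K(\eta/2,M)\le\eta/2$, choose $\kappa$ so that $\widehat W(s-)\ge w-c/2$ for $t-\kappa\le s\le t$.

It remains to consider $t-\kappa\le s<t-M/r$. If $H(y)\le\eta/2$, then $V^\circ(y)\le\eta/2+o_P(1)$, while $\widehat W(s-)\ge3\eta/4$. Otherwise $V(s,t,y)\ge c-o_P(1)$, so $U(s,y)\ge w$ w.h.p. This proves (7.2).

For $s\le t-\Theta$ we have $U(s,y)\ge V^\circ(y)$. For $t-\Theta\le s\le t-\kappa$, Proposition 5.1(b) gives

$$V^\circ(y)-V(s,t,y)\le r\bar G(y_0+\kappa r)\,(s-t+\Theta)+o_P(r^{-1/2}).$$

Here $r\bar G(y_0+\kappa r)\to0$ by (2.3). So Lemma 6.1 gives $U(s,y)\ge V^\circ(y)-o_P(r^{-1/2})$ in this range. Combining the three ranges with Lemma 4.1 and the bound $\widehat{\mathcal W}(t)(y,\infty)\le w\wedge V^\circ(y)$, we obtain

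$$\sup_{y\ge y_0}\big|\widehat{\mathcal W}(t)(y,\infty)-w\wedge V^\circ(y)\big|=o_P(r^{-1/2}).$$

On the event $\{H(y_0)>w+1\}$, monotonicity shows that the left side of (3.2) is $o_P(1)$ uniformly in $y\le y_0$. This event has probability close to one when $y_0$ is very negative. For $y\ge y_0$, the left side of (3.2) equals

$$\Phi\big(\sqrt r(w-H_n(y)),J_n(y)\big)+o_P(1),\qquad\Phi(x,j)=x\wedge j-x\wedge0.$$

The function $\Phi$ is 1-Lipschitz in $j$. As $x$ increases it moves monotonically from $0$ to $j$, and it is constant for $x\le-|j|$ and for $x\ge|j|$.

Take an almost surely convergent version of Proposition 5.1(c). The first argument of $\Phi$ is continuous and nondecreasing in $y$. It tends to $-\infty$ for $y<F^*(t)$ and to $+\infty$ for $y>F^*(t)$. So the convergence in (3.2) is uniform outside any neighborhood of $F^*(t)$. Inside the neighborhood, the path is monotone from $0$ to $J(F^*(t))$, up to the oscillation of $J$ there and $o(1)$. Both assertions follow. $\square$

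*Proof of Theorem 3.2.* (a) The nonnegative function $w\wedge H(y)-w\wedge H_n(y)$ has maximum $H(\widetilde F(t)+r\Theta)$. This equals $H(r\Theta)+o_P(1/r)$ by (2.3). Apply Theorem 3.1.

(b) By monotonicity, $y^{3/2}\bar G(y)\to0$ is equivalent to $\sqrt y\,H(y)\to0$. In that case Theorem 3.1 gives the convergence.

Conversely, fix $y<y^*$ and write $n^{1/4}\mathcal E(t,y)=\xi_n-\zeta_n$, where $\xi_n$ is the left side of (3.2). Then $\zeta_n\ge0$, and $\zeta_n=\sqrt r\,H(y+r\Theta)$ when $w\ge H(y)$. If $\xi_n$ and $\xi_n-\zeta_n$ have the same limit law, then $\mathbb E[\arctan\xi_n-\arctan(\xi_n-\zeta_n)]\to0$. Hence $\zeta_n\to0$ in probability. The event $\{w\ge H(y),\ \Theta<1/2\}$ has probability bounded away from zero, so $\sqrt r\,H(r)\to0$.

(c) Suppose $y^2\bar G(y)\to0$. Then $\max_{j\le A(nt)}\ell_j=o_P(r)$. Put $V(y)=V(0,t,y)$ and work on $\{H(y_0)>w+1\}$. W.h.p., for all $y\ge y_0$, we have $V^\circ(y)=V(y)$ and $V(s,t,y)=V(y)$ for $s\le t-\kappa$.

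By (7.2) and Lemma 4.1, with probability at least $1-\varepsilon-o(1)$ the following holds for all $y\ge y_0$. If $V(y)\le w-\varepsilon r^{-1/2}$, then $\widehat{\mathcal W}(t)(y,\infty)=V(y)<w$. In that case no customer with scaled lead time above $y$ has been in service, so $\widehat F(t)\le y$.

On the other hand, $\widehat{\mathcal W}(t)(y,\infty)=V(y)$ for every $y\ge\widehat F(t)$. Thus $V(\widehat F(t))\le w$, which also forces $\widehat F(t)>y_0$ w.h.p. Since $J$ is continuous, the jumps of $V$ on $[y_0,\infty)$ are $o_P(r^{-1/2})$. It follows that $V(\widehat F(t))=w+o_P(r^{-1/2})$. Therefore $\widehat F(t)-\widetilde F(t)\to0$ in probability, and

$$\sup_y\big|\widehat{\mathcal W}(t)(y,\infty)-V(y\vee\widehat F(t))\big|=o_P(r^{-1/2}).$$

Proposition 5.1(c) and $H(y_0+rt)=o(r^{-1/2})$ give the convergence.

If $y^2\bar G(y)\not\to0$, then $n\bar G(2rt)$ is bounded away from zero along a subsequence. With probability bounded away from zero, one of the first $\lambda nt/4$ customers then has $\ell_j>2rt$. This event is independent of $\{\Theta<t/2\}$, which also has probability bounded away from zero. On their intersection, w.h.p. that customer has been served, so $\widehat F(t)\ge rt$. But for fixed $y<y^*$, part (a) gives $\widehat{\mathcal W}(t)(y,\infty)\Rightarrow W^*(t)\wedge H(y)>0$. So the left side in (c) is not tight. $\square$

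*Proof of Theorem 3.3.* Put $\mathcal M(t)=\sup_y|\mathcal E(t,y)|$. Apply Proposition 5.3(a) at finitely many levels, using the continuity of $\tau\circ H^{-1}$ on $[0,\infty)$ and the tightness of $\sup_{t\le T}\widehat W(t)$. With (4.2), this gives

$$|\mathcal M(t)-D(t)|\le\tau(\widetilde F(t))\delta_n+o_P(\delta_n)\quad\text{uniformly in }t\le T.\tag{7.3}$$

Taking $s=t-\Theta(t)$ in the definition of $D(t)$ gives

$$\Lambda(t)\le\tau(\widetilde F(t))\delta_n+D(t).\tag{7.4}$$

We have $\Lambda_n\ge\tau_n\delta_n$, and $\tau_n$ has a strictly positive limit in law. So it suffices to prove

$$\Delta_n-\max\{\Lambda_n,b_n\}=o_P(b_n+\delta_n).$$

Passing to subsequences, we may assume that $\delta_n=o(b_n)$ or $b_n=O(\delta_n)$. In the first case, (7.3), (7.4) and Proposition 6.4 finish the proof.

Assume then that $b_n=O(\delta_n)$. By Lemma 6.2(d) and convexity, for each $\kappa>0$ and large $n$,

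$$|H(x)-H(x')|\le C_\kappa\delta_n|x-x'|/r\quad\text{for }x,x'\ge\kappa r/2.\tag{7.5}$$

Fix a small $\eta>0$ and put $\tau_\eta=\tau(H^{-1}(\eta))$. Consider the times with $\widehat W(t)\le\eta$. By Proposition 6.4, the supremum of $\mathcal M$ over these times is within $\tau_\eta\delta_n+o_P(\delta_n)$ of $b_n$. The supremum of $\Lambda$ over them is at most $b_n+\tau_\eta\delta_n+o_P(\delta_n)$. Since $\tau_\eta\to0$ as $\eta\to0$, it remains to show that

$$\mathcal M(t)\le\Lambda(t)+o_P(\delta_n),\qquad\Lambda(t)\le\Delta_n+o_P(\delta_n),\tag{7.6}$$

uniformly over $t\le T$ with $\widehat W(t)>\eta$. Choose $\kappa$ as in (6.3), and work on the event used there.

*First inequality in* (7.6). Times $s\ge t-\kappa$ contribute $o(\delta_n)$ to $D(t)$, by (6.3). If $s<t-\kappa$ and $D(s,t)>0$, then w.h.p. $\widehat W(s-)\le b_n$, and $b_n\to0$.

Every such $s$ is within $o_P(1)$ of a zero of $\widehat W$, uniformly. To see this, take an almost surely convergent version of $(\widehat W,\widehat I)$. Any limit point of such times is a zero of $W^*$. The process $I^*$ increases in every neighborhood of every zero of $W^*$. So $\widehat I$ eventually increases in that neighborhood as well.

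It follows that $\Theta(t)\le t-s+o_P(1)$. By (7.5),

$$D(s,t)\le H(\widetilde F(t)+r\Theta(t))+o_P(\delta_n).$$

Now use (7.3).

*Second inequality in* (7.6). Fix $\varepsilon<\eta/4$. Partition $[0,T]$ into intervals of length at most $\kappa'<\kappa$, so short that $\widehat W$ oscillates by less than $\varepsilon$ on each with probability close to one. Proposition 5.3(b) holds simultaneously for these intervals and for any finite set of levels $y$ with $H(y)\in\{\varepsilon,2\varepsilon,\dots\}$.

Let $\widehat W(t_0)>\eta$. Choose such a level with $\widehat W(t_0)-2\varepsilon\le H(y)\le\widehat W(t_0)-\varepsilon$. Let $t$ be the time given by Proposition 5.3(b) in the interval containing $t_0$. Then $y\ge\widetilde F(t)$, $|\Theta(t)-\Theta(t_0)|\le\kappa'$ and $\Theta(t)\ge\kappa$. Taking $s=t-\Theta(t)$ in (4.1) and using (7.5), we obtain

$$\Delta_n\ge H(y+r\Theta(t))+(\tau(y)-\varepsilon)\delta_n\ge H(\widetilde F(t_0)+r\Theta(t_0))+\big(\tau(y)-\varepsilon-C_\kappa\kappa'-o_P(1)\big)\delta_n.$$

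Let $\varepsilon$ and $\kappa'$ tend to zero. This proves (7.6) and the main assertion.

The last assertion is immediate if $\delta_n=o(b_n)$. If $H(r)=o(\delta_n)$, then $H(\kappa r)=o(\delta_n)$ for each $\kappa>0$. By (6.3), $\Lambda(t)=\tau(\widetilde F(t))\delta_n+o_P(\delta_n)$ whenever $\widehat W(t)>\eta$. At all other times, $\Lambda(t)\le b_n+\tau_\eta\delta_n+o_P(b_n+\delta_n)$. Let $\eta\to0$. $\square$

*Proof of Corollary 3.4.* (a) This follows from Theorem 3.3, (7.4), Proposition 6.4 and Lemma 6.2(c).

(b) Note that $w/g(w)=m(H^{-1}(w))$. If this is bounded on $(0,1/2]$, then $\omega_n^2\le C\log(1/\omega_n)/r$, so $\omega_n=O(\delta_n)$. Conversely, suppose $\omega_n\le C\delta_n$. For small $w$, choose $n$ with $C\delta_n<w\le2C\delta_n$. Then $wg(w)>\log(1/w)/r\ge c'w^2$ for a constant $c'>0$.

(c) We have $H(y+a)=H(y)\exp\{-\int_y^{y+a}dx/m(x)\}$ for $y+a<y^*$. Hence $H(r)=o(\delta_n)$. Also $K(w,a)/w\to1-e^{-a/m}$ as $w\to0$, locally uniformly in $a>0$, where $e^{-a/0}=0$.

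Let $(z,w)$ maximize (3.3) and put $a=rh(z,w)$. By (b) and Lemma 6.2, $b_n\le z=O(\delta_n)$. Consider a subsequence on which $z/\delta_n\to\zeta>0$. Then $a\asymp1$. The bound $K(w,a)\le z/2$ forces first $w\to0$ and then $w=O(z)$. Thus $\log(w/z^2)\sim\frac14\log n$ and $a\to2\zeta^2/\sigma^2$. Since $b_n\le z-K(z,a)$,

$$\limsup_n b_n/\delta_n\le\sup_{\zeta>0}\zeta e^{-2\zeta^2/(\sigma^2m)}=\sigma\sqrt{m/(4e)}.$$

The choice $z=w=\zeta\delta_n$ gives the matching lower bound. Apply Theorem 3.3.

(d) The monotone density theorem gives $g(w)\asymp w^{1+1/\nu}$. So $b_n\asymp(\log n/r)^{\nu/(2\nu+1)}\gg\delta_n$, and $\Delta_n\sim b_n$ in probability.

At a maximizer, $z\asymp b_n$ and $z/a\asymp g(z)$. By (2.5) and $K(w,a)\le z/2$, we again have $w=O(z)$. Hence

$$a\sim c_nz^2,\qquad c_n=\frac{(2\nu+1)r}{\sigma^2\nu\log n}.$$

Using $K(w,a)\ge K(z,a)$ for the upper bound and $w=z$ for the lower bound, we find

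$$b_n\sim c\Big[\min_{y>0}\big(y+c_nc^2y^{-2\nu}\big)\Big]^{-\nu}.$$

The minimum equals $(1+1/(2\nu))(2\nu c_nc^2)^{1/(2\nu+1)}$, which gives the formula. $\square$

*Proof of Proposition 3.5.* Truncate at $x_n=C_0n^{1/p}$. This changes the system on $[0,n(T+1)]$ with probability $O(C_0^{-p})+o(1)$, and it preserves (2.1) and (2.2). Fix $p'\in(2,p\wedge3)$. In Section 5.2 take $\theta=c\log n/x_n$, with $c>0$ so small that $\theta^{p'-2}e^{2\theta x_n}\to0$. Expand exponentials using $|e^x-1-x-x^2/2|\le|x|^{p'}e^{|x|}$.

The proof of Lemma 5.2 then gives (5.2) on events $\Omega_n$ of probability tending to one, with right side $\varepsilon_n(x'-x)+Cx_n$. In Step 1 of Proposition 5.3, we get $\psi_j=O(\theta^2+\theta/r)p_j$. On $\Omega_n$, for rectangles of bounded mass, $\sum_jp_j=O(r)$. Thus $\sum_j\psi_j=o(1)$, because $p<4$, and

$$\mathbb P(|Y(I,B)|>xx_n,\ \Omega_n)\le Cn^{-c(x-4)}.$$

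For $x$ large, the grid of Step 2 shows that $\sup_{s\le t\le T,\,y\ge y_0}|X(s,t,y)|=O_P(x_n/r)$.

The fifth moments of the steps are $O(x_n^{5-p})$, so Sakhanenko's coupling has error $O_P(x_n)$. Hence (6.1)–(6.3) hold with additive errors $O_P(x_n/r)$. The proof of Proposition 6.4 gives

$$\sup_{t\le T}D(t)=(1+o_P(1))b_n+O_P(x_n/r).$$

The first assertion now follows from (4.2). Under the lower tail bound, (3.4) gives $n^{1/p-1/2}=O_P(\Delta_n)$. Together with the first assertion and Lemma 6.2(c), this proves the second. $\square$

## 8. Examples

*First-in-first-out.* For constant lead times, $\tau(H^{-1}(w))^2=\sigma^2w$ and $m=0$. Under (2.4),

$$\frac{n^{1/4}}{\sqrt{\log n}}\,\Delta_n\Rightarrow\sigma\sqrt{\max_{t\le T}W^*(t)}.$$

This is the uniform counterpart of the fixed-time result in [10].

*Poisson arrivals and exponential lead times.* With Poisson arrivals, $q(p)=\sigma^2p$. If the scaled lead times are exponential with mean $m$, then under (2.4),

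$$\frac{n^{1/4}}{\sqrt{\log n}}\,\Delta_n\Rightarrow\sigma\sqrt{\max\Big\{\max_{t\le T}W^*(t),\ \frac m{4e}\Big\}}.$$

The limit law has an atom. On that atom, the worst error occurs when the queue is almost empty.

*The critical tail.* If $\bar G(y)\sim cy^{-3/2}$, the two sources of error have the same order at a fixed time. Relation (7.1) and the proof of Theorem 3.1 give

$$n^{1/4}\mathcal E(t,y)\Rightarrow\Big(J(y)-\frac{2c}{\sqrt{\Theta^*(t)}}\Big)\mathbb I_{\{F^*(t)\le y\}}.$$
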